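\documentclass{amsart}
\usepackage{amssymb,mathpartir,stmaryrd,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}[1]{\mathsf{#1}}
\newcommand{\B}[1]{\mathbf{#1}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\set}{\K{set}}
\newcommand{\el}{\operatorname{\K{el}}}
\newcommand{\El}{\operatorname{El}}
\newcommand{\nf}{\operatorname{nf}}
\newcommand{\coe}{\K{coe}}
\newcommand{\com}{\K{com}}
\newcommand{\Coe}{\B{coe}}
\newcommand{\Path}{\K{Path}}
\newcommand{\up}{\K{up}}
\newcommand{\rfl}{{\uparrow}}
\newcommand{\rfy}{{\downarrow}}
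\newcommand{\rep}{\mathrel{\triangleright}}
\newcommand{\eps}{\varepsilon}
\newcommand{\env}{\boldsymbol{\gamma}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\Ext}[3]{\{#1\mid #2\hookrightarrow #3\}}

\title{Deciding equality in a cubical theory of sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
XTT is a cubical type theory with function extensionality in which any two proofs of an equation are definitionally equal. Its designers proved canonicity and conjectured that type checking is decidable. We prove this conjecture for the journal formulation of XTT, and for its extension by W-types and quotients, by establishing a normalization theorem. As in the account of controlled unfolding by extension types, each cubical operation can be read as a definition that unfolds under a proposition. For path application and composition this proposition is dense, so these operations disappear from normal forms. For coercion it is an equation between normal forms. We also show that the theorem depends on the type-case operator of XTT: without it, definitional equality is undecidable.
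\end{abstract}

\maketitle

\section{Introduction}

A type theory meant for set-level mathematics must choose an equality type, and there are three things one would like to ask of it:
\begin{itemize}
\item \emph{Extensionality}: Pointwise equal functions should be equal, without an axiom that blocks computation.
\item \emph{Irrelevance}: Two proofs of one equation should be definitionally equal, so that it never matters which of them was used to transport a term.
\item \emph{Decidability}: A machine should be able to check any alleged proof.
\end{itemize}

Extensional type theory lacks the third property \cite{CCD17}. Univalent cubical type theory has the first and third \cite{SA21} but contradicts the second. Observational type theory obtains all three by analyzing equality separately at each type \cite{AMS07,PT22}. The cubical alternative is XTT, due to Sterling, Angiuli and Gratzer \cite{SAG19,SAG22}. Its equality proofs are functions out of an interval, uniformly at all types. Irrelevance comes from a single judgmental principle, \emph{boundary separation}, which identifies two lines whenever they have the same endpoints. Coercion is \emph{regular}, meaning that coercion along a constant line is the identity, and the universe supports \emph{type-case}.

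The designers of XTT proved canonicity and conjectured that typing is decidable \cite{SAG19}. To our knowledge the conjecture has remained open. The normalization theorem for univalent cubical type theory does not apply, because there the face formulas in the context determine whether a term is stuck. In XTT a variable of path type is equal to every other term of its type. A coercion along such a variable may therefore compute because two other terms are equal, or even because some other term exists.

\subsection{Contributions}

We prove that every type and term of XTT has a unique and computable normal form at each vertex of its context, and that these normal forms characterize definitional equality (Theorem~\ref{thm:norm}). It follows that equality and type checking are decidable (Theorem~\ref{thm:dec}) and that type constructors can be inverted (Corollary~\ref{cor:inv}). We treat the journal formulation of XTT \cite{SAG22}, which has one universe, both as it stands and extended with W-types and quotients. We do not treat the cumulative hierarchy of the conference version.

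We also prove that definitional equality becomes undecidable if type-case is removed (Theorem~\ref{thm:undec}). Type-case was included in XTT with type checking in mind, and this theorem shows that it cannot simply be dropped.

Our treatment of stuck coercions draws on an idea in the work of Gratzer, Sterling, Angiuli, Coquand and Birkedal on controlled unfolding \cite{GSACB}. They regard a definition as a stuck term that becomes equal to its definiens when a certain proposition holds. Adapting the stabilized neutrals of \cite{SA21}, they then normalize by tracking that proposition in a gluing argument. Their propositions are symbols from a semilattice fixed in advance. The operations of XTT can be read in the same way, with propositions that the normalization argument must compute for itself.

\subsection{Outline}

Section~\ref{sec:examples} identifies these propositions through examples. Section~\ref{sec:xtt} presents XTT and reduces its equality to contexts without dimensions. Section~\ref{sec:meta} proves normalization and decidability, and Section~\ref{sec:undec} proves undecidability without type-case. Related work is discussed in Section~\ref{sec:related}.

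\section{Frontiers in XTT, by example}\label{sec:examples}

An inhabitant of the \emph{extension type} $\Ext{A}{\phi}{a}$ is an element of $A$ that equals $a$ wherever $\phi$ holds \cite{RS17}. In \cite{GSACB} a definition is such an inhabitant, and each neutral form carries a \emph{frontier of instability}, the proposition under which it stops being neutral. Normalization supplies a stuck form for use off the frontier and a value for use on it. XTT has no general extension types, but its cubical operations behave like their inhabitants. This section is informal; the rules follow in Section~\ref{sec:xtt}.

\subsection{A dense frontier}

Let $p:\Path_{\_.A}(a_0,a_1)$ be a variable and $r$ a dimension. The application $p\,r$ is stuck until $r$ is an endpoint. Writing $\partial r$ for $(r=0)\vee(r=1)$, we have
\[
p\,r\;:\;\Ext{A}{\partial r}{[\,r=0\to a_0\mid r=1\to a_1\,]}.
\]
Boundary separation says that this extension type has at most one element. The values on the frontier therefore determine $p\,r$, and the stuck form can be thrown away. Composition behaves in the same way. We will accordingly normalize only in contexts without dimension variables, where these frontiers are always true.

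\subsection{A frontier that is an equation}

Consider variables $A,B:\set$ and $P:\Path_{\_.\set}(A,B)$ and $a:\el A$. The term $\coe^{0\to1}_{i.P\,i}\,a$ is stuck. If we substitute $A$ for $B$, boundary separation makes $P$ constant and regularity turns the term into $a$. Informally,
\[
\coe^{0\to1}_{i.P\,i}\,a\;:\;\Ext{\el B}{A=B}{a}.
\]
This frontier is an instance of the judgment we are trying to decide, and a mere renaming of variables can make it true. With W-types the two sides need not be neutral, since a variable of a W-type gives a stuck coercion along a line of arbitrarily complicated W-codes.

We break the circle by taking the frontier to be the identity of the \emph{normal forms} of the two codes, which the model computes before it interprets the coercion. We also replace renamings by weakenings, which never change the truth of this proposition.

\subsection{A frontier that is an inhabitation problem}\label{sec:examples:inhabit}

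Finally, let $P$ be a variable path from the code $X\times Z$ to the code $Y\times Z$, and consider
\[
\K{snd}\bigl(\coe^{0\to1}_{i.P\,i}\,(x,z)\bigr).
\]
If there is any path $Q$ from $X$ to $Y$, then $P\,i=Q\,i\times Z$ by boundary separation, and the term equals $z$. Its frontier is thus the proposition that such a $Q$ exists. Type-case extracts $Q$ from $P$ and so makes this frontier true. Without type-case, we will show that it is undecidable.

\section{The calculus XTT}\label{sec:xtt}

We regard XTT as a generalized algebraic theory \cite{Car86} extending that of categories with families, with equational premises expressed by equality sorts. Its derivable expressions modulo definitional equality form the initial model. Officially each operation lists all of its arguments and commutes with substitution. We use named variables and omit most annotations. Throughout, $\eps$, $\eps'$ and $\delta$ range over $\{0,1\}$.

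\subsection{Dimensions and faces}

Contexts, dimensions and face formulas are given by
\[
\Gamma::=\cdot\mid\Gamma,x:A\mid\Gamma,i:\II\mid\Gamma,\phi
\qquad
r,s::=i\mid0\mid1
\qquad
\phi,\psi::=(r=s)\mid\phi\vee\psi.
\]
The proof-irrelevant judgment $\Gamma\vdash\phi$ has the hypothesis rule, reflexivity of $=$, and the introduction rules for $\vee$. If $\Gamma\vdash(r=s)$, then $r$ and $s$ are definitionally equal.

Suppose that $\Gamma\vdash\phi\vee\psi$. Then a formula or an equation holds in $\Gamma$ as soon as it holds in $\Gamma,\phi$ and in $\Gamma,\psi$. Moreover, two types or terms given in these contexts and agreeing in $\Gamma,\phi,\psi$ glue to a type or term $[\phi\to a\mid\psi\to b]$ that restricts to them. If $\Gamma\vdash(0=1)$, then all formulas and equations hold, and there are a type $[\,]$ and a term $[\,]$ of every type. Boundary separation consists of the following rules, for any dimension $r$:
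\begin{mathpar}
\inferrule{\Gamma,\partial r\vdash A=B}{\Gamma\vdash A=B}
\and
\inferrule{\Gamma,\partial r\vdash a=b:A}{\Gamma\vdash a=b:A}
\end{mathpar}

\subsection{Types and codes}

There are $\Pi$- and $\Sigma$-types with their $\beta$- and $\eta$-laws. A type or term in context $\Gamma,i:\II$ is called a \emph{line}. A line of types $A$ and terms $a_\eps:A[\eps/i]$ determine a type $\Path_{i.A}(a_0,a_1)$. It is introduced by $\lambda i.a:\Path_{i.A}(a[0/i],a[1/i])$ and eliminated by $p\,r:A[r/i]$, subject to
\[
(\lambda i.a)\,r=a[r/i],\qquad p=\lambda i.\,p\,i,\qquad p\,\eps=a_\eps.
\]

There is a type $\set$, and a type $\el X$ for each $X:\set$. The \emph{code constructors} of $\set$ are
\[
\K{bool},\quad\K{pi}(A,x.B),\quad\K{sg}(A,x.B),\quad\K{w}(A,x.B),\quad\K{quo}(A,xy.R),\quad\K{path}(i.A,a_0,a_1),
\]
where $A$, $B$ and $R$ have type $\set$, the variables $x$ and $y$ range over $\el A$, and $a_\eps:\el A[\eps/i]$. Three of them decode to the connectives above:
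\begin{gather*}
\el\K{pi}(A,x.B)=\Pi_{x:\el A}\el B,\qquad
\el\K{sg}(A,x.B)=\Sigma_{x:\el A}\el B,\\
\el\K{path}(i.A,a_0,a_1)=\Path_{i.\el A}(a_0,a_1).
\end{gather*}

The other three decode to \emph{data types}, and we count $\set$ as a fourth. A data type $D$ has an eliminator $\K{elim}(z.C;\vec m;d):C[d/z]$ for any type $z:D\vdash C$. Its constructors and the types of its methods $\vec m$ are as follows.
\begin{itemize}
\item $\el\K{bool}$ has constructors $\K{tt}$ and $\K{ff}$, with methods of types $C[\K{tt}]$ and $C[\K{ff}]$.
\item $D=\el\K{w}(A,x.B)$ has the constructor $\K{sup}(a,y.f)$, where $a:\el A$ and $y:\el B[a/x]\vdash f:D$. The method has type
\[
\Pi_{a:\el A}\Pi_{f:\el B[a/x]\to D}\,(\Pi_y\,C[f\,y])\to C[\K{sup}(a,y.f\,y)].
\]
\item $D=\el\K{quo}(A,xy.R)$ has the constructor $\K{in}(a)$ for $a:\el A$, together with paths $\K{rel}(a,b,t):\Path_{\_.D}(\K{in}(a),\K{in}(b))$ for $t:\el R[a/x,b/y]$. The methods are $m:\Pi_a\,C[\K{in}(a)]$ and a term of $\Pi_{a,b,t}\,\Path_{i.C[\K{rel}(a,b,t)\,i]}(m\,a,m\,b)$.
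\item $\set$ has the code constructors, and its eliminator is \emph{type-case}. The method for $\K{bool}$ has type $C[\K{bool}]$. For $\kappa\in\{\K{pi},\K{sg},\K{w}\}$ it has type $\Pi_{A:\set}\Pi_{B:\el A\to\set}\,C[\kappa(A,x.B\,x)]$, and similarly for $\K{quo}$. For $\K{path}$ it has type
\[
\Pi_{A_0,A_1:\set}\Pi_{P:\Path_{\_.\set}(A_0,A_1)}\Pi_{a_0:\el A_0}\Pi_{a_1:\el A_1}\,C[\K{path}(i.P\,i,a_0,a_1)].
\]
\end{itemize}
On a constructor, an eliminator applies the corresponding method to the arguments, with binders turned into $\lambda$-abstractions. For $\K{path}$ it also passes the endpoints of the line, and for $\K{sup}$ it also passes $\lambda y.\,\K{elim}(z.C;\vec m;f)$.

\subsection{Coercion and composition}

For a line $i.X$ in $\set$ and $a:\el X[r/i]$ there is a term $\coe^{r\to r'}_{i.X}a:\el X[r'/i]$, subject to the following equations:
\begin{align}
\coe^{r\to r}_{i.X}\,a&=a\tag{C1}\\
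\coe^{r\to r'}_{\_.X}\,a&=a\tag{C2}\\
\coe^{r\to r'}_{i.\K{pi}(A,x.B)}\,f&=\lambda y.\,\coe^{r\to r'}_{i.B[y_i/x]}(f\,y_r)\tag{C3}\\
\coe^{r\to r'}_{i.\K{sg}(A,x.B)}\,(a,b)&=(a_{r'},\,\coe^{r\to r'}_{i.B[a_i/x]}\,b)\tag{C4}\\
\coe^{r\to r'}_{i.\K{w}(A,x.B)}\,\K{sup}(a,y.f)&=\K{sup}\bigl(a_{r'},\,y'.\,\coe^{r\to r'}_{i.\K{w}(A,x.B)}\,f[\coe^{r'\to r}_{i.B[a_i/x]}\,y'/y]\bigr)\tag{C5}\\
\coe^{r\to r'}_{i.\K{quo}(A,xy.R)}\,\K{in}(a)&=\K{in}(a_{r'})\tag{C6}
\end{align}
Here $y_s=\coe^{r'\to s}_{i.A}\,y$ and $a_s=\coe^{r\to s}_{i.A}\,a$. Equation (C2) is regularity.

For a line $i.X$ in $\set$ and a term $\Gamma,i:\II,(i=r)\vee\partial s\vdash a:\el X$ there is a composite $\com^{r\to r'}_{i.X}\langle s\rangle(i.a):\el X[r'/i]$. It equals $a[r'/i]$ under $(r'=r)\vee\partial s$.

\begin{remark}
Omitting $\K{w}$ and $\K{quo}$ gives the theory of \cite{SAG22} up to presentation. The methods of our eliminators are functions rather than binders, and we take $\el\K{bool}$ as the boolean type. We list no equations for coercion at $\K{path}$ or for composition at particular codes, because boundary separation determines both. Everything below applies with or without $\K{w}$ and $\K{quo}$: for the smaller theory, delete the clauses that mention them.
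\end{remark}

\subsection{Lines and vertices}

\begin{lemma}\label{lem:lines}
Two lines of types, or two lines of terms of one type, are equal if their endpoints are equal. Any two terms of a path type are equal. If $X[0/i]=X[1/i]$, then $\coe^{r\to r'}_{i.X}a=a$.
\end{lemma}

\begin{proof}
The first claim is boundary separation at $i$ followed by case analysis. The second follows by $\eta$. In the third, $X$ equals the constant line $X[0/i]$, so (C2) applies.
\end{proof}

\begin{lemma}\label{lem:split}
Let $\kappa\in\{\K{pi},\K{sg},\K{w}\}$. There are operations $\K{dom}\,X$ and $x.\K{cod}\,X$, commuting with substitution, that send $X=\kappa(A,x.B)$ to $A$ and $x.B$. If a line $i.X$ has endpoints $\kappa(A_\eps,x.B_\eps)$, then $X=\kappa(\K{dom}\,X,x.\K{cod}\,X)$, and these components have endpoints $A_\eps$ and $x.B_\eps$. The same holds for $\K{quo}$.
\end{lemma}

\begin{proof}
Apply type-case to $X$ with the constant motive $\Sigma_{A:\set}(\el A\to\set)$. Let the method for $\kappa$ be pairing, and let the others return $(\K{bool},\lambda\_.\K{bool})$. Take the two projections of the result. The claim about lines follows from Lemma~\ref{lem:lines}. For $\K{quo}$, use binary families.
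\end{proof}

A \emph{world} is a list of typed variables that forms a context, with no dimensions or formulas. In a world every formula is a disjunction of equations between endpoints. If one of these is $0=0$ or $1=1$, the formula is true, and we call it \emph{satisfied}. Otherwise it entails $0=1$.

\begin{definition}
The \emph{vertices} of a context $\Gamma$ are finitely many substitutions $v:\Gamma_v\to\Gamma$ out of worlds, computed as follows. The empty context has its identity. Each vertex $v$ of $\Gamma$ gives
\begin{enumerate}
\item the vertex $(v,x)$ of $\Gamma,x:A$, with domain $\Gamma_v,x:A[v]$;
\item the vertices $(v,0)$ and $(v,1)$ of $\Gamma,i:\II$;
\item the vertex $v$ of $\Gamma,\phi$, provided that $\phi[v]$ is satisfied.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:vertex}
An equation between types or terms holds in $\Gamma$ if and only if its instance at every vertex of $\Gamma$ holds.
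\end{lemma}

\begin{proof}
One direction is substitution. For the other we show by induction on $\Gamma$, for all telescopes $\Xi$ over $\Gamma$, that an equation $J$ holds in $\Gamma,\Xi$ if $J[v]$ holds in $\Gamma_v,\Xi[v]$ for every vertex $v$. The empty case is trivial. If $\Gamma=\Gamma',x:A$, move $x:A$ into $\Xi$. If $\Gamma=\Gamma',\phi$, move $\phi$ into $\Xi$. At a vertex of $\Gamma'$ that does not satisfy $\phi$, the hypothesis $\phi[v]$ entails $0=1$, so $J[v]$ holds there too.

If $\Gamma=\Gamma',i:\II$, the induction hypothesis gives $J[\eps/i]$ in $\Gamma',\Xi[\eps/i]$ for both $\eps$. Hence $J$ holds in $\Gamma,\Xi,(i=\eps)$. We conclude by case analysis and boundary separation.
\end{proof}

\section{The metatheory of XTT}\label{sec:meta}

By Lemma~\ref{lem:vertex} it suffices to decide equality in worlds. Terms in a world still bind dimensions, so the model that we construct must interpret all of XTT. It will keep each line as syntax and attach computability data only to its endpoints.

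\subsection{Normal and neutral forms}

\emph{Forms} are the following finite trees, up to renaming of bound variables. We call $N$ a normal type, $n$ or $c$ a normal term, and $e$ a neutral.
\begin{align*}
N::={}&\Pi(N,x.N)\mid\Sigma(N,x.N)\mid\Path(N,N,n,n)\mid\set\mid\el(c)\\
n,c::={}&\up^N(e)\mid\lambda^Nx.n\mid(n,n)^N\mid{*}^N\mid\K{tt}\mid\K{ff}\mid\K{sup}^N(n,y.n)\mid\K{in}^N(n)\\
&\mid\K{bool}\mid\K{pi}(c,x.c)\mid\K{sg}(c,x.c)\mid\K{w}(c,x.c)\mid\K{quo}(c,xy.c)\mid\K{path}(c,c,n,n)\\
e::={}&x\mid\K{app}^N(e,n)\mid\K{fst}^N(e)\mid\K{snd}^N(e)\mid\K{elim}^N(z.N;\vec n;e)\mid\coe^\eps(c,c;n)
\end{align*}
The \emph{base} normal types are $\set$ and the $\el(c)$ with $c$ headed by $\up$, $\K{bool}$, $\K{w}$ or $\K{quo}$.

\begin{definition}
A triple $(c_0,c_1;n)$ is \emph{blocked} in either of two cases:
\begin{enumerate}
\item $c_0$ and $c_1$ are not headed by the same code constructor, which includes the case where both are headed by $\up$;
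\item both are headed by $\K{w}$ or both by $\K{quo}$, and $n$ is headed by $\up$.
\end{enumerate}
Its \emph{frontier} is the proposition that $c_0$ and $c_1$ are the same tree.
\end{definition}

\begin{definition}\label{def:rep}
We define inductively when a form \emph{represents} a type or term in a world, written $N\rep A$, $n\rep a:A$ and $e\rep a:A$. Types and terms are taken modulo definitional equality.

In general, a form headed by an operation of XTT represents that operation applied to what its subforms represent, provided that the application is well typed. A subform under a binder is read in the world extended as the operation prescribes. A superscript $N$ is a normal type for the type being introduced or eliminated, and its subforms represent the parameters of the operation. For example:
\begin{mathpar}
\inferrule{N_1\rep A\\ x:A\vdash N_2\rep B\\ e\rep f:\Pi_{x:A}B\\ n\rep a:A}
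{\K{app}^{\Pi(N_1,x.N_2)}(e,n)\rep f\,a:B[a/x]}
\end{mathpar}
There are five special provisions.
\begin{enumerate}
\item A variable represents itself, and $\el(c)$ may be used only if it is a base normal type.
\item $\up^N(e)\rep a:A$ if $N$ is a base normal type, $N\rep A$ and $e\rep a:A$.
\item A line is represented by its endpoints. Thus $\Path(N_0,N_1,n_0,n_1)$ represents $\Path_{i.A}(a_0,a_1)$ if $N_\eps\rep A[\eps/i]$ and $n_\eps\rep a_\eps:A[\eps/i]$ for both $\eps$. The clause for $\K{path}$ is analogous.
\item ${*}^N\rep p:A$ for every term $p:A$, if $N$ is headed by $\Path$ and $N\rep A$.
\item $\coe^\eps(c_0,c_1;n)$ represents $\coe^{\eps\to1-\eps}_{i.X}a$ if $c_\delta\rep X[\delta/i]:\set$ for both $\delta$, $n\rep a:\el X[\eps/i]$, and $(c_0,c_1;n)$ is blocked with a false frontier.
\end{enumerate}
\end{definition}

The direction $\eps$ must be recorded. Coercing backwards along a line is in general different from coercing forwards along a line with the opposite endpoints.

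\begin{lemma}\label{lem:det}
In a given world, a normal type represents at most one type, and a normal term or neutral represents at most one pair $a:A$.
\end{lemma}

\begin{proof}
We use induction on the form, for all worlds. In the general clause the subforms determine every argument of the operation, the parameters first. In particular they determine the type of each bound variable before we read the subform in its scope. Provisions (1) and (2) are immediate. In (3) and (5) the endpoints determine the line, and in (4) the path type has at most one term, by Lemma~\ref{lem:lines}.
\end{proof}

\subsection{Presheaves on worlds}

A \emph{weakening} $\Delta'\to\Delta$ is a strictly increasing map from the variables of the world $\Delta$ to those of $\Delta'$ that is well typed as a substitution. Worlds and weakenings form a category $\WW$.

Weakenings act injectively on forms and preserve their heads. They therefore preserve and reflect both blockedness and the frontier, and so they preserve representation. It also follows that equality of forms is decidable in the internal language of presheaves on $\WW$. This would fail for arbitrary renamings.

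Until Section~\ref{sec:model} we work in this internal language. It is an extensional type theory with inductive families \cite{GH04}. Assuming two inaccessible cardinals, it has universes $\VV_0\subseteq\VV_1$ with $\VV_0\in\VV_1$, both closed under its type formers \cite{HS97}.

The types and terms of XTT give presheaves $\K{Ty}$ and $\K{Tm}(A)$. We write $\K{Ne}(A)$ and $\K{Nf}(A)$ for the neutrals and normal terms that represent a term of $A$. By Lemma~\ref{lem:det}, both map to $\K{Tm}(A)$. Abstractions $x.B$ and lines $i.A$ are elements of the presheaves $\Delta\mapsto\K{Ty}(\Delta,x:A)$ and $\Delta\mapsto\K{Ty}(\Delta,i:\II)$, and likewise for terms. Every syntactic operation that commutes with substitution is a map of presheaves, so we may use these operations and their equations internally.

\begin{notation}\label{not:fresh}
Let $h$ be an internal function from variables of type $A$ to forms. At a world $\Delta$, we obtain a form under a binder, written $x.h(x)$, by evaluating $h$ at the world $\Delta,x:A$ on its last variable. This is natural in $\Delta$, because a weakening extends by one variable to a weakening. If $h(x')$ represents $b[x'/x]$ for every variable $x'$, then the body of $x.h(x)$ represents $b$. The same is true of types.
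\end{notation}

\subsection{Computability structures}

\begin{definition}
A \emph{computability structure} $\B A$ over $A:\K{Ty}$ consists of a normal type $\nf\B A\rep A$, a type $|\B A|:\VV_1$ with a map to $\K{Tm}(A)$, and maps
\[
\K{Ne}(A)\xrightarrow{\ \rfl\ }|\B A|\xrightarrow{\ \rfy\ }\K{Nf}(A)
\]
over $\K{Tm}(A)$. It is \emph{small} if $|\B A|:\VV_0$.
\end{definition}

A bold letter always lies over the corresponding italic one. A \emph{family} $\B B$ over $\B A$ is an abstraction $x.B$ together with a function sending each $\B a:|\B A|$ to a structure $\B B\B a$ over $B[a/x]$. Families of elements, and families in two variables, are defined in the same way. In each construction below, $N$ is the normal type of the structure being defined.

\begin{construction}[Functions]
Put $N=\Pi(\nf\B A,\,x.\nf\B B(\rfl x))$. An element of $\Pi(\B A,\B B)$ over $f$ is a function $\B f$ sending each $\B a:|\B A|$ to an element of $|\B B\B a|$ over $f\,a$. We set
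\[
(\rfl e)\,\B a=\rfl\,\K{app}^N(e,\rfy\B a),\qquad\rfy\B f=\lambda^Nx.\,\rfy\B f(\rfl x).
\]
The last form represents $f$ by the $\eta$-law.
\end{construction}

\begin{construction}[Pairs]
Put $N=\Sigma(\nf\B A,\,x.\nf\B B(\rfl x))$. An element of $\Sigma(\B A,\B B)$ is a pair of $\B a:|\B A|$ and $\B b:|\B B\B a|$, and it lies over $(a,b)$. We set
\[
\rfl e=(\rfl\,\K{fst}^N(e),\,\rfl\,\K{snd}^N(e)),\qquad\rfy(\B a,\B b)=(\rfy\B a,\rfy\B b)^N.
\]
The first pair lies over the term represented by $e$, again by $\eta$.
\end{construction}

\begin{construction}[Paths]\label{con:path}
Suppose given a line $i.A$, structures $\B A_\eps$ over its endpoints, and elements $\B a_\eps:|\B A_\eps|$. Put $N=\Path(\nf\B A_0,\nf\B A_1,\rfy\B a_0,\rfy\B a_1)$. The elements of $\Path(\B A_0,\B A_1,\B a_0,\B a_1)$ are just the terms of $\Path_{i.A}(a_0,a_1)$. We let $\rfl e$ be the term represented by $e$, and set $\rfy p={*}^N$.
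\end{construction}

These three constructions preserve smallness.

\subsection{The universe}

A \emph{base structure} over a type $D$ has a base normal type $N\rep D$, and its elements are generated inductively by $\up(e)$ for $e:\K{Ne}(D)$ and possibly further constructors. In every base structure we set
\[
\rfl e=\up(e),\qquad\rfy\up(e)=\up^N(e).
\]

\begin{construction}[Codes]\label{con:codes}
We define the \emph{computable codes} $\B X$. Each comes with a term $X:\set$, a normal term $\rfy\B X\rep X$, and a small structure $\El\B X$ over $\el X$. There are seven constructors.
\begin{enumerate}
\item $\up(e)$ for $e:\K{Ne}(\set)$, with $\rfy\B X=\up^{\set}(e)$. Its $\El$ is the base structure with no further constructors.
\item $\K{bool}$, with $\rfy\B X=\K{bool}$. Its $\El$ is the base structure with constructors $\K{tt}$ and $\K{ff}$, which $\rfy$ sends to themselves.
\item $\K{pi}(\B A,\B B)$, for a computable code $\B A$ and a family $\B B$ of computable codes over $\El\B A$. Here $\rfy\B X=\K{pi}(\rfy\B A,\,x.\rfy\B B(\rfl x))$ and $\El\B X=\Pi(\El\B A,\El\circ\,\B B)$.
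\item $\K{sg}(\B A,\B B)$, in the same way with $\K{sg}$ and $\Sigma$.
\item $\K{w}(\B A,\B B)$, with the same arguments and $\rfy\B X=\K{w}(\rfy\B A,\,x.\rfy\B B(\rfl x))$. Its $\El$ is the base structure with a constructor $\K{sup}(\B a,\B f)$ over $\K{sup}(a,y.f)$, where $\B a:|\El\B A|$ and $\B f$ is a family of elements of $\El\B X$ over $\El(\B B\B a)$. We set $\rfy\K{sup}(\B a,\B f)=\K{sup}^N(\rfy\B a,\,y.\rfy\B f(\rfl y))$ by recursion.
\item $\K{quo}(\B A,\B R)$, for a family $\B R$ of computable codes in two variables over $\El\B A$, with $\rfy\B X=\K{quo}(\rfy\B A,\,xy.\rfy\B R(\rfl x,\rfl y))$. Its $\El$ is the base structure with a constructor $\K{in}(\B a)$ for $\B a:|\El\B A|$, and $\rfy\K{in}(\B a)=\K{in}^N(\rfy\B a)$.
\item $\K{path}(i.A,\B A_0,\B A_1,\B a_0,\B a_1)$, for a line $i.A$ in $\set$, computable codes $\B A_\eps$ over its endpoints, and $\B a_\eps:|\El\B A_\eps|$. Here $\rfy\B X=\K{path}(\rfy\B A_0,\rfy\B A_1,\rfy\B a_0,\rfy\B a_1)$ and $\El\B X=\Path(\El\B A_0,\El\B A_1,\B a_0,\B a_1)$.
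\end{enumerate}
In each case $X$ is the evident term. In cases (1), (2), (5) and (6) the normal type of $\El\B X$ is $N=\el(\rfy\B X)$.

Formally this is an inductive family indexed by the triple $(X,\rfy\B X,\El\B X)$. It is strictly positive, since the domains of $\B B$ and $\B R$ are given by an index, and it lies in $\VV_1$. The computable codes are the elements of a base structure $\B{Set}$ over $\set$, with normal type $\set$.
\end{construction}

Observe that the head of $\rfy\B X$ is the outermost constructor of $\B X$. The same is true for the elements of every base structure.

\begin{construction}[Eliminators]\label{con:elim}
Let $\B D$ be the base structure of a data type, and let $\B C$ be a family over it. The types of the methods are built from $\B C$ and the constructors using $\Pi$, $\Path$, $\set$ and $\el$, so the preceding constructions give structures over them. Given elements $\vec{\B m}$ of these, we define $\B{elim}(\B d):|\B C\B d|$ over $\K{elim}(z.C;\vec m;d)$ by recursion on $\B d$. On a neutral element,
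\[
\B{elim}(\up(e))=\rfl\,\K{elim}^{\nf\B D}(z.\nf\B C(\rfl z);\,\rfy\vec{\B m};\,e).
\]
On a constructor we apply the corresponding method to its arguments. A family with abstraction $x.B$ is passed as the element over $\lambda x.B$ that has the same underlying function. For $\K{path}$ we pass $\B A_0,\B A_1,\lambda i.A,\B a_0,\B a_1$, and for $\K{sup}(\B a,\B f)$ we additionally pass $\B{elim}\circ\B f$. The result lies over the required term by the $\beta$-law of the eliminator.
\end{construction}

\subsection{Coercion}

\begin{construction}\label{con:coe}
Let $i.X$ be a line in $\set$, and let $\B X_0$ and $\B X_1$ be computable codes over its endpoints. We define maps
\[
\Coe^{\eps\to\eps'}_{\B X_0,\B X_1}:|\El\B X_\eps|\to|\El\B X_{\eps'}|
\]
over $\coe^{\eps\to\eps'}_{i.X}$. The codes determine the line by Lemma~\ref{lem:lines}, so we omit it from the notation. If $\eps=\eps'$ we take the identity, as (C1) allows. For $\eps\ne\eps'$ we define both directions together by induction on $\B X_0$, for all $\B X_1$ and all lines.

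Suppose first that both codes have the same constructor among $\K{pi}$, $\K{sg}$, $\K{w}$ and $\K{quo}$, with arguments $\B A_\delta$ and $\B B_\delta$ or $\B R_\delta$. By Lemma~\ref{lem:split}, $X$ is that constructor applied to lines whose endpoints lie under these arguments. One of (C3)--(C6) therefore applies, and its right-hand side supplies the lines for the recursive calls below. Write
\[
\B a_\delta=\Coe^{\eps\to\delta}_{\B A_0,\B A_1}\B a,\qquad\B y_\delta=\Coe^{\eps'\to\delta}_{\B A_0,\B A_1}\B y.
\]
\begin{enumerate}
\item For $\K{pi}$, send $\B f$ to the function $\B y\mapsto\Coe^{\eps\to\eps'}_{\B B_0\B y_0,\,\B B_1\B y_1}(\B f\,\B y_\eps)$ over $\coe^{\eps\to\eps'}_{i.X}f$.
\item For $\K{sg}$, send $(\B a,\B b)$ to $(\B a_{\eps'},\,\Coe^{\eps\to\eps'}_{\B B_0\B a_0,\,\B B_1\B a_1}\B b)$.
\item For $\K{w}$, use an inner induction on the element. Send $\K{sup}(\B a,\B f)$ to $\K{sup}(\B a_{\eps'},\B f')$, where $\B f'$ has the abstraction displayed in (C5) and
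\[
\B f'\,\B y'=\Coe^{\eps\to\eps'}_{\B X_0,\B X_1}\bigl(\B f(\Coe^{\eps'\to\eps}_{\B B_0\B a_0,\,\B B_1\B a_1}\B y')\bigr).
\]
\item For $\K{quo}$, send $\K{in}(\B a)$ to $\K{in}(\B a_{\eps'})$.
\end{enumerate}
Apart from the inner induction in (3), each recursive call has $\B A_0$ or a value of $\B B_0$ as its first code. Two more cases are immediate.
\begin{enumerate}
\setcounter{enumi}{4}
\item If both codes are $\K{bool}$, take the identity, as Lemma~\ref{lem:lines} allows.
\item If both codes are headed by $\K{path}$, send $p$ to the term $\coe^{\eps\to\eps'}_{i.X}p$.
\end{enumerate}

Put $c_\delta=\rfy\B X_\delta$. The elements $\B a$ not yet treated are exactly those for which $(c_0,c_1;\rfy\B a)$ is blocked. For these we give one value on the frontier and another off it. This defines an element because the frontier is decidable.
\begin{enumerate}
\setcounter{enumi}{6}
\item Suppose that $c_0=c_1$. Blockedness then forces both codes to be headed by $\up$, $\K{w}$ or $\K{quo}$, and forces $\B a=\up(e)$ for some $e$. Lemma~\ref{lem:det} gives $X[0/i]=X[1/i]$, so $\coe^{\eps\to\eps'}_{i.X}a=a$ by Lemma~\ref{lem:lines}. Hence $e$ represents the coercion, and we return $\up(e):|\El\B X_{\eps'}|$.
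\item Suppose that $c_0\neq c_1$. Then $\coe^\eps(c_0,c_1;\rfy\B a)$ represents the coercion, and we return $\rfl\,\coe^\eps(c_0,c_1;\rfy\B a)$.
\end{enumerate}
\end{construction}

\begin{remark}
In clause (7) we do not know that $\B X_0=\B X_1$. Two computable families with the same normal form have only been compared at a fresh variable. This is why we test the frontier only on blocked triples: a neutral element can be moved between two base structures over the same type without comparing them. Regularity at the other elements is a lemma.
\end{remark}

\begin{lemma}\label{lem:reg}
The map $\Coe^{\eps\to\eps'}_{\B X,\B X}$ is the identity.
\end{lemma}

\begin{proof}
We follow the induction in Construction~\ref{con:coe}. In clauses (1)--(4), the induction hypothesis for $\B A$ gives $\B a_\delta=\B a$ and $\B y_\delta=\B y$. The two codes in each remaining recursive call are then equal, so that call is the identity by the outer or the inner induction hypothesis. The syntactic components are unchanged by Lemma~\ref{lem:lines}. Clauses (5) and (7) return their argument, and so does (6) by Lemma~\ref{lem:lines}. Clause (8) does not occur, since $c_0=c_1$.
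\end{proof}

\subsection{The normalization model}\label{sec:model}

We now assemble a model that lies over the syntax of XTT. Each of its contexts, types, and so on is a syntactic one together with the following data.
\begin{itemize}
\item Over a context $\Gamma$, a $\VV_1$-small presheaf $\B\Gamma$ on $\WW$ with a map $\env\mapsto\gamma$ to the presheaf of substitutions into $\Gamma$. Over a substitution, a map of presheaves that commutes with these maps.
\item Over a type $A$, a map sending each $\env$ to a computability structure over $A[\gamma]$. Over a term $a$, a map sending each $\env$ to an element of that structure over $a[\gamma]$.
\item Over a dimension $r$, a map $\B r:\B\Gamma\to\{0,1\}$ such that $r[\gamma]=\B r\env$.
\item Over a formula $\phi$, a map $\boldsymbol\phi:\B\Gamma\to\{0,1\}$ such that $\phi[\gamma]$ is true whenever $\boldsymbol\phi\env=1$. The formula is true in the model if it is true in the syntax and $\boldsymbol\phi$ is constantly $1$.
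\end{itemize}
The empty context is interpreted by the terminal presheaf. The three context extensions are interpreted by
\[
\textstyle\sum_{\env:\B\Gamma}|\B A\env|,\qquad\B\Gamma\times\{0,1\},\qquad\{\env:\B\Gamma\mid\boldsymbol\phi\env=1\}.
\]

\begin{proposition}\label{prop:model}
These data form a model of XTT, and forgetting them is a homomorphism to the initial model.
\end{proposition}

\begin{proof}
Substitution is precomposition, and the three extensions have their universal properties as they do for families of sets. We define every operation pointwise in $\env$, obtaining its syntactic arguments by substituting $\gamma$. All operations therefore commute with substitution. The syntactic part of each equation holds by the corresponding rule of XTT, so we check only the added data.

\emph{Faces.} The formula $r=s$ has value $1$ exactly when $\B r\env=\B s\env$, and $\vee$ is the maximum. This validates the rules for truth, and reflection. If $\phi\vee\psi$ is true, then $\B\Gamma$ is the union of the two complemented subpresheaves that interpret $\Gamma,\phi$ and $\Gamma,\psi$. Equations can be checked on them, and compatible data glue. The glued data lie over the glued syntax because $\boldsymbol\phi\env=1$ implies $\phi[\gamma]$, and likewise for $\psi$. If $0=1$ is true, then $\B\Gamma$ is empty. The formula $\partial r$ always has value $1$, so $\Gamma$ and $\Gamma,\partial r$ have the same presheaf. This proves boundary separation.

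\emph{Functions and pairs.} Abstraction, application, pairing and projection are those of the internal language, which satisfy $\beta$ and $\eta$.

\emph{Paths.} A line $\B A$ provides the structures $\B A(\env,0)$ and $\B A(\env,1)$ for Construction~\ref{con:path}. The terms $\lambda i.a$ and $\K{rel}(a,b,t)$ are interpreted by their syntactic instances. The application $p\,r$ is interpreted by $\B a_\eps\env$ with $\eps=\B r\env$, which lies over $(p\,r)[\gamma]$ by the endpoint equation. The endpoint equations hold by definition. The $\beta$-law holds because the endpoints in the type of $\lambda i.a$ are $\B a(\env,0)$ and $\B a(\env,1)$. The $\eta$-law has no added data.

\emph{Codes and data types.} We use $\B{Set}$, $\El$, the constructors of Construction~\ref{con:codes}, and Construction~\ref{con:elim}. The decoding equations and the $\beta$-laws are their defining clauses.

\emph{Composition.} Since $\partial s$ has value $1$, the argument $\B a$ is defined at $(\env,\B r'\env)$, and we take this value. It lies over the composite because $s[\gamma]$ is an endpoint. The equation for composition holds by definition.

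\emph{Coercion.} We use $\Coe^{\eps\to\eps'}_{\B X(\env,0),\B X(\env,1)}$ with $\eps=\B r\env$ and $\eps'=\B r'\env$. Equation (C1) holds by definition and (C2) is Lemma~\ref{lem:reg}. If $\eps\neq\eps'$, then (C3)--(C6) are clauses (1)--(4) of Construction~\ref{con:coe}. If $\eps=\eps'$, every coercion applied on their right-hand sides is an identity, so both sides equal the argument.
\end{proof}

By initiality this homomorphism has a section $\sem{-}$. For each world $\Delta$ we define an element $\rho_\Delta$ of $\sem\Delta$ at the stage $\Delta$, lying over the identity substitution. For the empty world it is the unique element. Otherwise, let $\rho'$ be the weakening of $\rho_\Delta$ to $\Delta,x:A$, and put
\[
\rho_{\Delta,x:A}=(\rho',\rfl x),
\]
where $\rfl$ is taken in $\sem A\rho'$. For a type or term $t$ in $\Delta$ we abbreviate $\sem t\rho_\Delta$ to $\langle t\rangle$.

\subsection{Normalization and decidability}

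\begin{lemma}\label{lem:stable}
The following hold in every world.
\begin{enumerate}
\item If $N\rep A$, then $\nf\langle A\rangle=N$.
\item If $n\rep a:A$, then $\rfy\langle a\rangle=n$.
\item If $e\rep a:A$, then $\langle a\rangle=\rfl e$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use simultaneous induction on the derivation of representation, together with two observations. First, Notation~\ref{not:fresh} evaluates the body of a binder at $(\rho',\rfl x)=\rho_{\Delta,x:A}$, so the induction hypothesis applies under binders. Second, $\sem{-}$ commutes with substitution, so the endpoint data $\sem t(\rho_\Delta,\eps)$ of a line are $\langle t[\eps/i]\rangle$.

For (1), the cases $\Pi$, $\Sigma$, $\Path$ and $\set$ now follow from the definitions of $\nf$. In the case $\el(c)\rep\el X$, the induction hypothesis gives $\rfy\langle X\rangle=c$. So $\langle X\rangle$ is headed by $\up$, $\K{bool}$, $\K{w}$ or $\K{quo}$, and $\El\langle X\rangle$ is a base structure with normal type $\el(c)$. The same calculations show that every superscript is the normal type of the relevant structure.

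For (2), consider $\up^N(e)$. We have just seen that $\langle A\rangle$ is a base structure with normal type $N$, so $\rfy\langle a\rangle=\rfy\rfl e=\up^N(e)$. For ${*}^N$, the structure $\langle A\rangle$ is that of Construction~\ref{con:path}, where $\rfy$ is constantly ${*}^N$. For every other normal term, $\rfy\langle a\rangle$ is by definition the same constructor applied to the normal forms of the arguments, and the induction hypothesis identifies these.

For (3), the case of a variable follows from the definition of $\rho_\Delta$ and the naturality of $\rfl$. For an application we have
\[
\langle f\,a\rangle=(\rfl e)\langle a\rangle=\rfl\,\K{app}^N(e,\rfy\langle a\rangle)=\rfl\,\K{app}^N(e,n),
\]
and the projections are similar. For an eliminator, $\langle d\rangle=\rfl e=\up(e)$, so the neutral clause of Construction~\ref{con:elim} applies and gives the required form. For $\coe^\eps(c_0,c_1;n)$, the induction hypothesis gives $\rfy\langle X[\delta/i]\rangle=c_\delta$ and $\rfy\langle a\rangle=n$. This triple is blocked with a false frontier, so clause (8) of Construction~\ref{con:coe} applies.
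\end{proof}

\begin{theorem}[Normalization]\label{thm:norm}
In a world, every type and every term is represented by exactly one normal form, and this form can be computed. In an arbitrary context, two types, or two terms of one type, are definitionally equal if and only if they have the same normal form at every vertex.
\end{theorem}

\begin{proof}
The forms $\nf\langle A\rangle$ and $\rfy\langle a\rangle$ represent $A$ and $a$, and by Lemma~\ref{lem:stable} no others do. Representation is recursively enumerable, because the side conditions in Definition~\ref{def:rep} are either derivable judgments of XTT or decidable properties of trees. We can therefore compute the normal form by searching for a derivation. The second claim follows from Lemmas~\ref{lem:det} and~\ref{lem:vertex}.
\end{proof}

\begin{theorem}[Decidability]\label{thm:dec}
Definitional equality of types and of terms is decidable in XTT, with or without W-types and quotients. So is the well-formedness of annotated contexts, types and terms.
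\end{theorem}

\begin{proof}
Equality is decided by comparing normal forms at the finitely many vertices.

We next decide $\Gamma\vdash\phi$. There is a model in which types and terms are trivial and a context is the set of assignments of natural numbers to its dimension variables that satisfy its formulas. Hence a derivable formula holds under all these assignments. Conversely, suppose that $\phi$ holds under all of them, and split the disjunctions in $\Gamma$. Each branch is a list of equations. It either entails $0=1$ or has a solution that identifies only the dimensions it proves equal. That solution satisfies a disjunct of $\phi$, which is then derivable in the branch. So it suffices to perform this finite check on each branch.

Finally, an annotated expression is well formed exactly when its immediate subexpressions are well formed at the prescribed types and the premises of its operation hold. Its type is then determined up to equality by its annotations. The remaining premises are equations and formulas, so well-formedness is decided by recursion on the expression.
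\end{proof}

A bidirectional type checker must also recognize function types. This needs an argument, since a type such as $\el(P\,i)$ can be one.

\begin{corollary}[Inversion]\label{cor:inv}
The type formers $\Pi$, $\Sigma$ and $\Path$ are injective in every context. It is decidable whether a given type equals one of these forms, and if it does, the components can be computed.
\end{corollary}

\begin{proof}
We treat $\Pi$. If $\Pi_{x:A}B=\Pi_{x:A'}B'$, then at each vertex $v$ the common normal form $\Pi(N_1,x.N_2)$ represents both componentwise. Lemma~\ref{lem:det} gives $A[v]=A'[v]$ and $B[v,x]=B'[v,x]$, and Lemma~\ref{lem:vertex} gives injectivity.

We claim that a type $T$ equals a $\Pi$-type if and only if its normal form at every vertex is headed by $\Pi$. Necessity is clear. For sufficiency, use induction on the expression $T$. If $T=\el X$, then $\langle X[v]\rangle$ is headed by $\K{pi}$ for each $v$, so $X=\K{pi}(\K{dom}\,X,x.\K{cod}\,X)$ by Lemma~\ref{lem:vertex}. If $T$ is glued from two types, their components agree on the overlap by injectivity and can be glued. If $T$ is $[\,]$, all types are equal. If $T$ is headed by $\Sigma$, $\Path$ or $\set$, there are no vertices, and again all types are equal. The criterion is decidable, and the components can be found by search.

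The other two formers are treated in the same way. For $\Path$, type-case extracts the five arguments of the $\K{path}$ method, with default value $(\K{bool},\K{bool},\lambda\_.\K{bool},\K{tt},\K{tt})$.
\end{proof}

\section{Undecidability without type-case}\label{sec:undec}

Let $\mathrm{XTT}^-$ be XTT without the eliminator for $\set$. We now make the example of Section~\ref{sec:examples:inhabit} precise, using a model in which pair types are not injective.

\subsection{A model in cardinals}

\begin{construction}\label{con:card}
Contexts are reflexive graphs and substitutions are graph maps. The graph $\II$ has vertices $0$ and $1$ and one nondegenerate edge between them. A dimension in $\Gamma$ is a map $\Gamma\to\II$. A formula is a subgraph, with $r=s$ the equalizer and $\vee$ the union, and it is true if it is all of $\Gamma$. The extensions $\Gamma,i:\II$ and $\Gamma,\phi$ are the product and the subgraph.

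Write $\pi_0\Gamma$ for the set of connected components. A type $A$ assigns to each $c\in\pi_0\Gamma$ a cardinal $A(c)$ below the second inaccessible, and a term chooses an element of each $A(c)$. The graph $\Gamma,x:A$ is the disjoint union of $A(c)$ copies of each component $c$.
\end{construction}

\begin{lemma}
Construction~\ref{con:card} extends to a model of $\mathrm{XTT}^-$ in which coercion is the identity.
\end{lemma}

\begin{proof}
We have $\pi_0(\Gamma,x:A)=\sum_cA(c)$ and $\pi_0(\Gamma\times\II)=\pi_0\Gamma$. In particular every line is constant. Choose a bijection from each set to its cardinal. Interpret $\Pi$, $\Sigma$, booleans, W-types and quotients componentwise, by forming the usual set and transporting it, with its operations, along this bijection. Interpret $\Path_{i.A}(a_0,a_1)$ by $1$ where $a_0=a_1$ and by $0$ elsewhere.

Interpret $\set$ by the first inaccessible, identified by a bijection with the set of cardinals below it. Let $\el$ be this identification, and let the code constructors be the above operations on cardinals. The decoding equations hold by definition. With coercion the identity, (C1)--(C6) follow from the $\beta$- and $\eta$-laws.

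The functor $\pi_0$ preserves colimits, and a union of subgraphs is a pushout over their intersection. This validates the rules for $\vee$ and for $0=1$. The subgraph $\partial r$ contains every vertex, so it meets every component, which gives boundary separation. The subgraph $(i=r)\vee\partial s$ of $\Gamma\times\II$ contains $\{\gamma\}\times\II$ for every vertex $\gamma$, and it contains the graph of $r$. It therefore has the same components as $\Gamma$. A term on it extends uniquely to $\Gamma\times\II$, and this interprets composition. All these interpretations are componentwise, so they commute with substitution.
\end{proof}

\subsection{The reduction}

\begin{theorem}\label{thm:undec}
Definitional equality of terms in $\mathrm{XTT}^-$ is undecidable, with or without W-types and quotients.
\end{theorem}

\begin{proof}
Fix a finitely presented monoid $M$ with undecidable word problem \cite{Post47}, with relations $u_j=v_j$. Let $\Gamma$ declare
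\[
S,Z:\set,\qquad F:\el S\to\set,\qquad o:\el S,
\]
a variable of type $\el S\to\el S$ for each generator, and variables
\[
h_j:\Pi_{s:\el S}\,\Path_{\_.\el S}(u_j\,s,v_j\,s).
\]
Here a word acts as the composite of its letters. Given words $u$ and $v$, put $X=F(u\,o)$ and $Y=F(v\,o)$, and write $X\times Z$ for $\K{sg}(X,\_.Z)$. We show that the judgment
\begin{equation}\label{eq:test}
\Gamma,\;P:\Path_{\_.\set}(X\times Z,Y\times Z),\;x:\el X,\;z:\el Z\;\vdash\;\K{snd}\bigl(\coe^{0\to1}_{i.P\,i}(x,z)\bigr)=z
\end{equation}
holds if and only if $u=v$ in $M$.

Suppose that $u=v$ in $M$. A rewriting step from $wu_jw'$ to $wv_jw'$ gives the path $\lambda i.\,w(h_j(w'o)\,i)$. Paths in $\el S$ can be reversed and concatenated: for $p$ from $a$ to $b$ and $q$ starting at $b$, use
\begin{gather*}
\lambda k.\,\com^{0\to1}_{\_.S}\langle k\rangle(i.[\,i=0\to a\mid k=0\to p\,i\mid k=1\to a\,]),\\
\lambda k.\,\com^{0\to1}_{\_.S}\langle k\rangle(i.[\,i=0\to p\,k\mid k=0\to a\mid k=1\to q\,i\,]).
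\end{gather*}
So there is a path $Q$ from $u\,o$ to $v\,o$. Boundary separation gives $P\,i=F(Q\,i)\times Z$, and \eqref{eq:test} follows from (C4) and (C2).

Suppose instead that $u\ne v$ in $M$. In the cardinal model, take $S$ to be the cardinal of $M$, with the generators acting by left multiplication and $o$ the unit. The $h_j$ then exist. Take $Z=\omega$, and let $F$ be $1$ at the class of $u$ and $2$ elsewhere. Now $X=1$ and $Y=2$, but $X\times Z$ and $Y\times Z$ are both the cardinal $\omega$, so $P$ exists. If \eqref{eq:test} held, the composite of the chosen bijections $1\times\omega\cong\omega\cong2\times\omega$ would preserve the second coordinate. No bijection does so.
\end{proof}

\section{Related work}\label{sec:related}

\subsection{Cubical type theory}

Sterling, Angiuli and Gratzer proved canonicity for XTT by gluing \cite{SAG19,SAG22}. Testing equality at the endpoints of dimension variables, and decomposing lines by type-case as in Lemma~\ref{lem:split}, are the uses for which they designed these features. Sterling and Angiuli proved normalization for Cartesian cubical type theory \cite{SA21}; see also \cite{Ste21}, and \cite{Hua26} for a recent account of its normal forms. That theory has neither boundary separation nor regularity, and its frontiers are face formulas.

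\subsection{Observational type theory}

Pujet and Tabareau proved normalization and decidable conversion for observational type theory \cite{PT22}. They later added the rule that a cast between convertible types is the identity, handling it in their conversion algorithm \cite{PT24}. This is the closest earlier result to our treatment of regularity. Sirman, Lennon-Bertrand and Krishnaswami describe an implementation of such a theory using normalization by evaluation \cite{SLK25}. Extra equations on neutral terms are also studied in \cite{AMB13,LLM24}.

In these observational theories, equality proofs are strict propositions and there is no interval. In XTT, paths are applied inside relevant terms and types, contexts contain disjunctions, and boundary separation is an equational rule at every type. Our normal forms show that XTT behaves much like an observational theory at the vertices of a context.

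\subsection{Gluing and controlled unfolding}

The factorization of neutrals into normal forms through a computability structure follows Fiore \cite{Fio02}, Altenkirch and Kaposi \cite{AK17}, and Coquand \cite{Coq19}. Replacing irrelevant subterms by a placeholder is also standard; see \cite{Coq23}. From \cite{GSACB} we take the description of a stuck coercion as an inhabitant of an extension type, with a value on a frontier. The frontiers there are supplied by the user, and they can become true as one moves between contexts. Ours are computed from normal forms and are invariant under weakening, so a case distinction replaces their quotient of neutral forms.

The interpretation of types by cardinals in Section~\ref{sec:undec} is due to Bauer and Winterhalter \cite{Win20}. We combine it with reflexive graphs to interpret the interval.

\section{Conclusions and future work}

We have proved that XTT has unique normal forms and decidable type checking, also with W-types and quotients, and that its equality is undecidable without type-case. Both results can be phrased in terms of the proposition under which each cubical operation unfolds.

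Our decision procedure is a search, and we make no claim about its efficiency. The model has the shape of normalization by evaluation, and it would be useful to extract and verify an implementation from it. A context with $n$ dimension variables can have $2^n$ vertices, so such an implementation should split dimensions only on demand. It also remains to extend the proof to a cumulative hierarchy of universes and to a general schema of inductive types.

\end{document}
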